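# Complete Causal Identification for Normalized Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide causal identifiability for every query of the magmadic metalanguage, the non-associative do-notation in which each parenthesized block is normalized. Models are finite and positive. The data may come from any finite family of experiments that record all their observable variables, even if mechanisms repeat. Two rewriting rules reduce a query to a network. The query is identifiable exactly when this network passes a graphical test, and it then equals a formula in the data. That formula need not be a program: the metalanguage is incomplete for identifiability, already with four observed variables. One extra primitive, the reciprocal of a distribution, makes it complete.

## 1 Introduction

A causal query is *identifiable* when the data determine it. The completeness theorems of causal inference say that this happens only for a syntactic reason:

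$$\textit{identifiable}\iff\textit{computable from the data by sums, products and quotients}.$$

They have been proved one family of queries at a time. Di Lavore, Román and Széles [DRS25] instead write queries as programs, where moving a parenthesis turns an observation into an intervention. They leave open whether this reasoning can be automated by rewriting, and whether it is complete for identifiability.

We answer both questions, with a single theorem covering all programs. Two examples show what such a theorem must account for.

### 1.1 Example—Parentheses decide identifiability

In the front-door model, a hidden gene ($\mathsf G$) affects smoking ($\mathsf S$) and cancer ($\mathsf C$), and smoking affects cancer through tar ($\mathsf T$). We know the joint law of smoking, tar and cancer. We also know the kernel of a noisy test for smoking ($\mathsf W$). Fill the hole in the following program in three ways.

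```
(do (u) <- G   ★   (m) <- (T x)   (y) <- (C m u)   return (y))

(i)    ★ = (x) <- (do (x) <- (S u)  () <- (observe x a)  return (x))
(ii)   ★ = (x) <- (S u)  (w) <- (W x)  () <- (observe w b)
(iii)  ★ = (x) <- (do (x) <- (S u)  (w) <- (W x)  () <- (observe w b)  return (x))
```

In *(i)*, the inner normalizer $\mathsf S(a|u)$ cancels. What remains is the intervention $\mathrm{do}(x=a)$, which the front-door formula identifies. Program *(ii)* conditions on the test, and is identifiable too. Program *(iii)* differs from it by one pair of parentheses. It tilts each individual's propensity to smoke, much as an incremental intervention does [Ken19], and it computes

$$\sum_{u,x,m}\frac{\mathsf G(u)\,\mathsf S(x|u)\,\mathsf W(b|x)\,\mathsf T(m|x)\,\mathsf C(y|m,u)}{\sum_{x'}\mathsf S(x'|u)\,\mathsf W(b|x')}.$$

This denominator mentions the hidden variable and cancels against nothing. We will prove that this alone makes *(iii)* unidentifiable.

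### 1.2 Example—An identifiable query that no program computes

Take independent hidden variables $u_0,u_1,u_2$ and four observed variables,

$$x_1\sim F_1(u_1,u_0),\qquad x_2\sim F_2(u_2,u_0),\qquad y_1\sim G_1(x_2,u_1),\qquad y_2\sim G_2(x_1,u_2).$$

The data consist of their joint law $P$. The following query infers $u_1$ and $u_2$ in separate subproblems, and then checks the result against $x_1$ and $x_2$.

```
(do (x1 x2 y1 y2) <- uniform
    (u1) <- (do (u) <- prior1  (y) <- (G1 x2 u)  () <- (observe y y1)  return (u))
    (u2) <- (do (u) <- prior2  (y) <- (G2 x1 u)  () <- (observe y y2)  return (u))
    (u0) <- prior0
    (z1) <- (F1 u1 u0)   () <- (observe z1 x1)
    (z2) <- (F2 u2 u0)   () <- (observe z2 x2)
    return (x1 x2 y1 y2))
```

Since $x_2$ is independent of $u_1$, the first inner normalizer is $P(y_1|x_2)$. The second is $P(y_2|x_1)$. The query is therefore identifiable:

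$$q(x_1,x_2,y_1,y_2)\ \propto\ \frac{P(x_1,x_2,y_1,y_2)}{P(y_1|x_2)\,P(y_2|x_1)}.\tag{1}$$

However, no program over $P$ computes $q$, however it is parenthesized (Theorem 7.1).

### 1.3 One criterion for all programs

We rewrite a query by discarding unused outputs and by cancelling normalizers. We then group the remaining calls into *clusters*, linked by hidden variables.

**Theorem** (Completeness, Theorem 6.1). *A query is identifiable if and only if, after rewriting, no denominator has a hidden argument and every cluster is an instance of a cluster reachable from an experiment. In that case, the query is computed from the data by a program of the metalanguage extended with reciprocals.*

The difficult direction is necessity. Denominators occur under sums of unbounded length, so they cannot be cleared, and unidentifiable terms might compensate for each other. We rule this out by working modulo a large prime $p$, where dividing by $D$ becomes multiplying by $p-1$ copies of $D$.

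### 1.4 Related work

*Complete identification.* The algorithm of Tian and Pearl [TP02] is complete for interventional distributions [SP06, HV06]. Later completeness theorems cover several experiments [LCB19, KMEK22], conditional effects [KEK23], soft interventions across populations [CB20], and conditional path-specific effects [MSR19]. Each treats a fixed form of query, with one mechanism per node in each dataset. Our sufficiency proof is Tian and Pearl's argument, and our reachable clusters generalize the intrinsic sets of [RERS23]. The new part is necessity for arbitrary programs and repeated mechanisms. Counterfactual identification [CLB21] uses deterministic mechanisms, and we do not subsume it.

*Beyond classical data.* Rabel and Runge [RR26] give sound procedures for complex queries with repeated mechanisms, and leave completeness as conjectures. Their setting is broader than ours: we obtain a complete criterion for finite, fully recorded experiments. Kivva, Novik and Kiyavash [KNK26] show that the do-calculus is incomplete when datasets omit observable variables.

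*Categorical causality.* String diagrams derive particular identification formulas [JKZ21, LT23], as does the metalanguage [DRS25]. Román [Rom26] recasts the classical identification algorithm in the metalanguage. Our reciprocal is a normalized form of the Frobenius inverse of Coecke and Spekkens [CS12].

*Techniques.* We borrow Lovász's method of counting homomorphisms [Lov67], and the algebraic independence of connected counts from Erdős, Lovász and Spencer [ELS79]. The role of automorphisms of order $p$ in modular counting is familiar from Faben and Jerrum [FJ15]. Trading negative powers for copies is the replica trick of statistical physics [MPV87]. Our coordinates adapt the Möbius parametrization [ER14], and Evans [Eva18] also studies hidden-variable models by perturbing the uniform distribution.

### 1.5 Contributions

We give a decidable, necessary and sufficient criterion for the identifiability of programs (Theorem 6.1). It extends to linear combinations of queries, which are identifiable only when each term is (Corollary 6.3). The metalanguage is complete for queries without inner blocks (Corollary 6.2), incomplete in general (Theorem 7.1), and complete once reciprocals are added.

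### 1.6 Synopsis

Section 2 fixes programs and experiments. Section 3 states the criterion and proves it sufficient. Sections 4 and 5 develop the tools for necessity, which is proved in Section 6. Section 7 proves incompleteness.

## 2 Programs and Experiments

This section defines identifiability for programs, and translates between programs and formulas.

**Definition 2.1** (Model). A *signature* has finitely many types, each *manifest* or *latent*, and finitely many *mechanisms* $f\colon X_1\times\dots\times X_k\to Y$. A *model* interprets the types as non-empty finite sets and the mechanisms as stochastic kernels with strictly positive entries.

We write $\mathbb E_y$ for the uniform average over $y$. From now on, $f(y|\bar x)$ denotes a *density*, that is, $|Y|$ times the probability. Thus $\mathbb E_y f(y|\bar x)=1$.

**Definition 2.2** (Program). Programs are generated by

$$t::=(f\ \bar x)\mid\mathsf{uniform}_X\mid(\mathsf{observe}\ x\ y)\mid(\mathsf{do}\ \bar y_1\leftarrow t_1\ \cdots\ \bar y_k\leftarrow t_k\ \ \mathsf{return}\ \bar z)\mid(\mathsf{recip}\ t).$$

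The free variables of a program are its *inputs*. For each input, $[\![t]\!]$ is either a probability distribution or zero.

- The program $\mathsf{observe}$ returns the empty tuple if its arguments agree, and is zero otherwise.
- A $\mathsf{do}$-block multiplies the probabilities of its lines, sums over everything not returned, and normalizes. Zero normalizes to zero.
- The program $(\mathsf{recip}\ t)$ inverts the non-zero probabilities of $t$ and normalizes.

Without $\mathsf{recip}$, this is the left-associated magmadic metalanguage of [DRS25], where normalizing after every line agrees with normalizing at the end of the block.

**Definition 2.3** (Identifiability). An *experiment* is a block with manifest inputs, whose lines are all calls to mechanisms, and which returns every manifest variable it binds. Fix a finite family of experiments. The *data* of a model are the kernels of these experiments.

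A *query* is a program with manifest inputs and outputs. It is *identifiable* if it takes the same value in any two models with the same manifest sets and the same data. An *estimand* is a program with only manifest variables that calls experiments instead of mechanisms.

*Remark 2.4.* A causal graph gives one type and one mechanism per node. A controlled experiment replaces a line by an input. A second population replaces some mechanisms by new ones. A known policy is an experiment with one line. Experiments may also call a mechanism many times, as in panel and sibling studies.

**Definition 2.5** (Formula). An *atom* is an expression $f(y|\bar x)$, with one *output slot* and some *input slots* holding variables. *Formulas* are built from atoms and $1$ by products, inverses and averages. A *data formula* uses the densities of the experiments as its atoms.

**Lemma 2.6** (Programs to formulas). *From a program $t$ one can compute a partition of its inputs and output positions, and a formula $\varphi_t$ with one variable per class, such that the following holds in every model. The probability $[\![t]\!]$ is zero unless the values are constant on each class. When they are, it equals $\varphi_t$ divided by the sizes of the types of the* fresh *classes, those containing no input.*

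*Proof.* A call has $\varphi=f(y|\bar x)$. Both $\mathsf{uniform}$ and $\mathsf{observe}$ have $\varphi=1$, and the latter joins its two inputs.

For a block, join the partitions of its lines, and join each output position to the variable it returns. Multiply the formulas of the lines, and average over the classes containing neither an input nor an output. The result $\psi$ is strictly positive, and it equals the unnormalized weight up to a constant. Take $\varphi=\psi/\mathbb E_{\rm fresh}\psi$. For $(\mathsf{recip}\ t)$, do the same with $\psi=\varphi_t^{-1}$. ∎

We call $\varphi_t$ the *density* of $t$. A query is identifiable exactly when the data determine its density.

**Lemma 2.7** (Formulas to programs). *Let $\psi$ be a formula in the densities of positive kernels that are computed by estimands without $\mathsf{recip}$. Suppose that the density of a query is $\psi$ times a function of its inputs. Then an estimand computes the query. If $\psi$ has no inverses, this estimand has no $\mathsf{recip}$.*

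*Proof.* By induction, we build a closed estimand whose law on the variables of $\psi$ is proportional to $\psi$. For $1$, and for variables that do not occur, sample uniformly. For an atom, sample its variables uniformly, run its kernel, and observe that the outputs match. For a product, sample from both factors and observe that the samples agree. For an average, drop the variable. For an inverse, use $\mathsf{recip}$.

Finally, sample from this estimand, observe that each input equals the variable of its class, and return the outputs. Normalization supplies the missing function of the inputs. ∎

## 3 Networks

We now rewrite formulas (Section 3.1) and state the criterion (Section 3.2).

### 3.1 Reduction

**Definition 3.1** (Network). A *network* $N$ consists of a finite set $B$ of *bound variables*, a finite multiset of atoms, and a finite multiset of connected networks, its *denominators*. Its value is

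$$N=\mathbb E_B\ \frac{\prod\text{atoms}}{\prod\text{denominators}}.$$

Atoms and denominators are the *factors* of $N$. The *arguments* of an atom are its variables. The arguments of $N$ are the arguments of its factors that lie outside $B$. Every variable of $B$ must be an argument of some factor.

A network is *connected* in two cases. Either it is a single atom and $B$ is empty; or $B$ is non-empty, every factor has an argument in $B$, and the factors link all of $B$ together.

A network is *flat* if it has no denominators. Its *sites* are itself and, recursively, the sites of its denominators. An *isomorphism* renames bound variables and fixes arguments. For $\varnothing\neq C\subseteq B$, the *piece* $N|_C$ has bound variables $C$, and its factors are those of $N$ with an argument in $C$.

Every formula converts to a network with the same number of atoms. Products are unions. An average binds a variable, or does nothing if the variable is absent. For inverses, split $B$ into connected components. This writes the network as a product of connected networks and their inverses, and we exchange the two kinds.

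**Definition 3.2** (Reduction). A bound variable is *barren* if its only occurrence is the output slot of an atom of the site that binds it. The following rules apply at any site.

- **Discard.** Delete a barren variable and its atom.
- **Cancel.** If a denominator is isomorphic to an atom or to a piece of the site, delete both.

After each step, convert the result to a network again. A network is *reduced* if neither rule applies.

Both rules preserve the value and lower the number of atoms, so every formula has a computable reduced network. Denominators and pieces of a reduced network are reduced.

### 3.2 Reachable clusters

The *clusters* of a finite set $K$ of atoms are its connected components under sharing a latent variable. Write $\langle K\rangle$ for the product of the atoms, averaged over the latent variables. It is the product of $\langle C\rangle$ over the clusters $C$ of $K$. If $K$ lists the calls of an experiment, then $\langle K\rangle$ is its density.

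**Definition 3.3** (Reachable set). The *reachable* sets are obtained from the sets of calls of the experiments by repeatedly

1. deleting an atom whose output occurs in no other atom of the set, or
2. passing to one cluster of the set.

An *instance* of a cluster is obtained by renaming its latent variables bijectively and substituting its manifest variables, not necessarily injectively.

**Definition 3.4** (Accessible network). A network with manifest arguments is *accessible* if no denominator, at any depth, has a latent argument, and every cluster of the atoms of every site is an instance of a reachable cluster.

**Proposition 3.5** (Soundness, c.f. [TP02]). *For each reachable $K$, the function $\langle K\rangle$ is a data formula, and it is the density of a kernel computed by an estimand without $\mathsf{recip}$. Every accessible network equals a data formula.*

*Proof.* We use induction on reachability. Deleting an atom averages $\langle K\rangle$ over its output if that output is manifest. It leaves $\langle K\rangle$ unchanged if the output is latent.

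Now let $C$ be a cluster of $K$. List the atoms $e_1,e_2,\dots$ of $K$ in program order, and put $K_i=\{e_1,\dots,e_i\}$. Each $K_i$ arises from $K$ by deletions, and $\langle K_i\rangle=\langle K_i\cap C\rangle\langle K_i\setminus C\rangle$. Telescoping gives

$$\langle C\rangle=\prod_{e_i\in C}\frac{\langle K_i\rangle}{\langle K_{i-1}\rangle}.$$

A factor is $1$ if the output of $e_i$ is latent. Otherwise it is the conditional density of that output given the earlier ones. An inner block computes it by running $K$ and observing the earlier outputs. Variables on which the result does not depend are averaged out, or sampled uniformly.

In an accessible network, each latent variable occurs in a single cluster. We average it there, and replace each cluster by its data formula. ∎

### 3.3 Example—Repeated mechanisms

A patient with hidden state $u\sim G$ receives a prescribed treatment $a$ and responds with $y_1\sim R(a,u)$. The patient then chooses $x\sim F(y_1,u)$ and responds with $y_2\sim R(x,u)$.

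The reachable sets are the prefixes of this experiment. The effect of $x$ on $y_2$ is the cluster $\{G,R(y_2|x,u)\}$, an instance of $\{G,R(y_1|a,u)\}$, so it is identifiable. The joint response to two prescribed treatments is a cluster with two calls to $R$ and none to $F$. By Theorem 6.1, it is not identifiable.

## 4 Replicas

This section removes denominators modulo a prime. The *size* of a network counts its atoms and variables at all depths. Fix $n\geq1$ and a prime $p>2n$. All networks to be expanded have size at most $n$.

**Definition 4.1** (Expansion). The *expansion* $N^{(p)}$ is the flat network defined recursively as follows. If an isomorphism class of denominators $D$ occurs $m$ times in $N$, remove them and multiply by $p-m$ copies of $D^{(p)}$, with fresh bound variables. These copies, at every depth, are the *replicas*.

**Lemma 4.2** (Frobenius). *Let $A=\mathbb F_p[s_1,\dots,s_k]/(s_1^2,\dots,s_k^2)$. Suppose that all sets have power-of-two size, and that atoms take values in $A$ with constant term $1$. Then $N$ and $N^{(p)}$ have the same value.*

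*If neither $N$ nor its denominators have latent arguments, the same holds when such values are assigned to whole clusters and only manifest variables are averaged.*

*Proof.* Elements with constant term $1$ are closed under products, inverses and these averages. Each satisfies $a^p=1$, so $D^{-m}=D^{p-m}$. Apply induction on depth. ∎

Counting modulo $p$ cannot see a network with an automorphism of order $p$. We show that reduction excludes this. Automorphisms of a flat network permute its atoms and its bound variables, with equal atoms counted as distinct.

A *part* of a flat network is a non-empty set $K$ of atoms, with a chosen set of bound variables occurring in $K$, its *interior*. We require that every atom containing an interior variable lies in $K$, and that interior variables link all of $K$ together. The other variables of $K$ form its *boundary*.

Parts are *twins* if they have the same boundary and are isomorphic by a map fixing it. Distinct twins share no atom and no interior variable. A part is *popular* if it has more than $n$ twins, counting itself.

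**Lemma 4.3** (Rigidity). *Let $N$ and $N'$ be reduced.*

1. *The popular parts of $N^{(p)}$ are exactly its replicas.*
2. *If $N^{(p)}\cong N'^{(p)}$, then $N\cong N'$.*
3. *The prime $p$ does not divide $|\mathrm{Aut}\,N^{(p)}|$.*

*Proof.* We use induction on the number of atoms in the expansion.

The replicas form a tree under a root. Each node *owns* the atoms and bound variables of its own site, and the root also owns the arguments of $N$. The variables of an atom are owned by its owner or by ancestors of its owner. A branch from the root to a node owns at most $n$ atoms and variables in total.

Denominators are connected, so every replica is a part. Its interior consists of the variables owned in its subtree. It is popular because $p-m>n$.

For the converse in (1), let $K_1,\dots,K_r$ be twins with boundary $Y$, where $r>n$. We will use one observation repeatedly: if no interior variable of a replica lies in $Y$, then every $K_j$ sharing an atom with the replica contains it.

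*(i) The owners of $Y$ lie on one branch.* Suppose that $y,y'\in Y$ have incomparable owners. Each $K_j$ contains a chain of atoms from $y$ to $y'$, linked by interior variables. One of these variables must be owned by a common ancestor of the two owners. This gives $r>n$ distinct variables on one branch, which is impossible.

*(ii) Some twin is a replica.* Let $\nu$ be the deepest owner of a variable of $Y$, or the root if $Y$ is empty. Since $r>n$, some twin, say $K_1$, has no atom and no interior variable owned by the branch to $\nu$. It therefore lies inside one replica hanging off this branch, and the observation shows that it equals that replica. Its boundary is $Y$, so it is a child of $\nu$. Write $K_1=D^{(p)}$.

*(iii) No $K_j$ has an interior variable owned strictly above $\nu$.* Suppose otherwise. Then $\nu$ is a replica, and $K_j$ has an atom in $\nu$, because its boundary contains a variable owned by $\nu$. Follow a chain from that atom to the first interior variable $z$ owned above $\nu$. This $z$ lies in the boundary of $\nu$, and hence in the boundary of a sibling copy $\nu'$ of $\nu$. By the observation, $K_j$ contains $\nu'$. But $\nu'$ has as many atoms as $\nu$, and thus more than $K_1$. This contradicts $K_j\cong K_1$.

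*(iv) Every $K_j$ is a replica.* By *(iii)*, $K_j$ lies within the subtree of $\nu$. Let $C$ be the set of its interior variables owned by $\nu$.

If $C$ is empty, then $K_j$ is either a single atom owned by $\nu$ or, as in *(ii)*, a replica. If $C$ is non-empty, then $K_j$ consists of the atoms and child replicas of $\nu$ that touch $C$, so it is the expansion of the piece at $C$.

Thus, unless $K_j$ is a replica, the site of $\nu$ has an atom or a piece whose expansion is isomorphic to $D^{(p)}$. The inductive hypothesis (2) makes it isomorphic to $D$. Then Cancel applies, a contradiction. This proves (1).

For (2), an isomorphism preserves popular parts, and hence maximal replicas. It therefore matches the atoms and variables owned by the two roots. By induction, it matches the classes of denominators, and their multiplicities agree because the numbers $p-m$ do.

For (3), let $\theta$ be an automorphism with $\theta^p=1$. By (1), it permutes the atoms and variables owned by the root. There are fewer than $p$ of these, so it fixes them. By (2), it permutes the $p-m<p$ replicas of each denominator, so it preserves each replica. By induction, it is the identity on each. Cauchy's theorem concludes the proof. ∎

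The expansion of a reduced network has no barren variable. Indeed, an argument of a denominator occurs in several replicas, and every other variable keeps the occurrences it had in its site.

## 5 Probes and Coordinates

We construct models that detect a given flat network (Section 5.1), and coordinates that separate what the data determine from what they leave free (Section 5.2).

### 5.1 Probes

Let $H$ be a flat network without barren variables. The *star* of a variable $h$ is the set of slots holding $h$, with one extra element $*_h$ if $h$ is an argument. Let $\Omega_h$ be the set of $\pm1$-vectors indexed by this star whose entries have product $1$.

Interpret each type as the product of the $\Omega_h$ over the variables $h$ of that type. Each element $i$ of a star defines a sign function $\sigma_i$ on the corresponding type. For a set $J$ of such elements, all of one type,

$$\mathbb E\prod_{i\in J}\sigma_i=\begin{cases}1&\text{if $J$ is a union of stars,}\\0&\text{otherwise.}\end{cases}\tag{2}$$

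**Definition 5.1** (Probe). Take one real parameter $s_e$ for each atom $e$ of $H$. The *probe* $M_s$ interprets each mechanism $f$ by

$$f(a_0|a_1,\dots,a_k)=1+\sum_{e\text{ an $f$-atom of }H}s_e\prod_{j=0}^k\sigma_{(e,j)}(a_j),$$

where $(e,j)$ is the $j$-th slot of $e$.

A star containing an output slot has at least two elements. By (2), these densities are therefore normalized, and $M_s$ is a model for all small $s$.

Put $\chi=\prod_h\sigma_{*_h}(h)$, where $h$ ranges over the arguments of $H$. Let $G$ be flat, with the same arguments. An *embedding* $H\to G$ is an injection on atoms that preserves mechanisms and is induced by a map on variables fixing the arguments.

**Lemma 5.2** (Counting). *The coefficient of $\prod_e s_e$ in $\mathbb E_{\rm arguments}[\chi\cdot G(M_s)]$ is the number of embeddings $H\to G$. The embeddings $H\to H$ are the automorphisms.*

*Proof.* A contribution to this coefficient assigns the atoms of $H$ injectively to atoms of $G$ with the same mechanism. By (2), it equals $1$ if every star lands on a single variable, and $0$ otherwise. The factor $\chi$ forces the star of an argument to land on that argument.

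An embedding $H\to H$ is bijective on atoms. Hence it is surjective, and so bijective, on variables. ∎

### 5.2 Coordinates

Fix a number $\ell$, at least the length of every experiment. Fix ordered sets for the manifest types, each larger than $\ell$ times the largest arity.

A *valued set* is a set of at most $\ell$ atoms whose manifest slots hold values. Its latent variables are regarded as bound, and are taken up to renaming. It is *pruned* if none of them is barren. For a valued set $T$, the number $\langle T\rangle$ is a function of the model.

If an atom $e\in T$ has an output of manifest type $X$, then varying that output alone gives

$$\sum_{a\in X}\langle T[e\mapsto a]\rangle=|X|\,\langle T\setminus e\rangle.\tag{3}$$

**Definition 5.3** (Coordinate). Let $T$ be a pruned valued cluster. Its *spare value* of type $X$ is the first element of $X$ that no input slot of $T$ holds. We call $\langle T\rangle$ a *coordinate* if no output of $T$ is spare. Its *weight* is its number of atoms $|T|$. It is *known* if $T$ arises by giving values to the manifest variables of a reachable cluster.

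The weight of a polynomial in the coordinates is its degree under this weighting.

**Proposition 5.4** (Free coordinates).

1. *Every $\langle T\rangle$ is an integer polynomial in the coordinates, of weight at most $|T|$.*
2. *The coordinate vectors of models contain a non-empty open box.*
3. *The data are polynomials in the known coordinates.*

*Proof.* For (1), we use induction on $|T|$ and then on the number of spare outputs. By discarding barren latent variables and splitting into clusters, we may assume that $T$ is a pruned cluster. If it has a spare output, solve (3) for $\langle T\rangle$. The other terms have fewer atoms, or the same inputs and fewer spare outputs.

For (3), run the same induction on valuations of reachable sets. A spare output is held by no input slot. Its variable therefore occurs in no other atom of the reachable set, and the atom may be deleted. Hence every term in (3) is again a valuation of a reachable set, and we end at known coordinates.

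For (2), first use a fixed spare value $\bot_X$ for each type, regardless of the inputs. We claim that these *alternative coordinates* are algebraically independent.

Regard each mechanism, with its manifest slots filled and with no output $\bot$, as a symbol of its own. Monomials in the alternative coordinates then correspond bijectively to isomorphism classes of flat networks over these symbols, without arguments or barren variables. Each such network has a probe, and Lemma 5.2 applies unchanged. Symbols with manifest outputs need no normalization, because the entries at $\bot$ can absorb it and stay positive for small $s$.

Given a linear relation between monomials, choose among them a network $H$ with the most atoms and, subject to that, the fewest variables. An embedding of $H$ into a network of the relation is bijective on atoms and surjective on variables, so it is an isomorphism. Lemma 5.2 forces the coefficient of $H$ to vanish. This proves the claim, using only latent sets of power-of-two size.

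Let $I_k$ be the ideal of relations that hold when all latent sets have size $2^k$. It is prime, because these models form an open subset of an affine space. Duplicating latent values shows that $I_{k+1}\subseteq I_k$, and the claim gives $\bigcap_kI_k=0$. Chains of primes in a polynomial ring are finite, so $I_k=0$ for some $k$.

The proof of (1) works for both choices of spare values, so the two families generate the same algebra. They also have the same cardinality: for given inputs, transpose the two spare values in the output slots. Hence the coordinates of Definition 5.3 are algebraically independent on models with latent sets of size $2^k$. By the Jacobian criterion, they form a submersion at some such model. ∎

## 6 Completeness

**Theorem 6.1** (Completeness). *Let $Q$ be a query, and let $N$ be any reduced network for its density. The following are equivalent.*

1. *$Q$ is identifiable.*
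2. *$N$ is accessible.*
3. *The density of $Q$ is a data formula.*
4. *An estimand, possibly using $\mathsf{recip}$, computes $Q$.*

*These conditions are decidable, and the estimand is computable.*

*Proof.* Proposition 3.5 gives (2)⇒(3), Lemma 2.7 gives (3)⇒(4), and (4)⇒(1) is immediate. Reduction terminates and there are finitely many reachable sets, so (2) is decidable.

It remains to prove (1)⇒(2). Suppose that $N$ is not accessible. Let $n\geq1$ bound its size, and let $\ell$ bound the number of atoms in $N$ and in each experiment. Choose a prime $p>2n+\ell$. Put $H=N^{(p)}$, and let $M_s$ be its probe. By Lemma 4.3,

$$|\mathrm{Aut}\,H|\not\equiv0\pmod p.\tag{4}$$

**Case I: some denominator has a latent argument.** A copy of that variable occurs in at least $p-n>\ell$ atoms of $H$. So $H$ has a cluster $S$ with more than $\ell$ atoms. Fix $e_0\in S$.

*The data of $M_s$ are even in $s_{e_0}$.* Expand the density of an experiment. Each term selects, for each call, either $1$ or an atom of $H$, possibly with repetitions. By (2), the term survives the latent averages only if atoms of $H$ that share a latent variable are selected with equal parity. If $e_0$ is selected an odd number of times, then so is every atom of $S$. This needs more than $\ell$ calls, which is impossible.

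*The query is not even in $s_{e_0}$.* Consider $\Theta(s)=\mathbb E_{\rm arguments}[\chi\cdot N(M_s)]$. Every denominator equals $1$ at $s=0$, so the Taylor coefficients of $\Theta$ lie in $\mathbb Z[1/2]$. By Lemmas 4.2 and 5.2, the coefficient of $\prod_es_e$ is congruent to $|\mathrm{Aut}\,H|$ modulo $p$. It is non-zero by (4).

Hence, for some small $s$, changing the sign of $s_{e_0}$ changes the query and preserves the data.

**Case II: no denominator has a latent argument.** The clusters of $H$ are then copies of those of $N$. They are pruned and have at most $\ell$ atoms. One of them, $S$, is not an instance of a reachable cluster. Assume that $Q$ is identifiable. We will construct a derivation that kills $N$, and then show that it does not.

*(i) The manifest sets.* Start with the manifest sets of the probe. For each pair $\{i,j\}$ of manifest slots of $S$ that hold distinct variables of the same type, add an independent sign $\tau_{ij}$ to that type. Add further signs until Section 5.2 applies. The mechanisms of $M_s$ ignore all these signs.

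For each value of its arguments, $N$ is a rational function of the coordinates. In the box of Proposition 5.4, we can vary an unknown coordinate without changing the data. Identifiability thus implies that *the derivative of $N$ in every unknown coordinate vanishes identically*.

*(ii) The derivation.* A *matching* from $S$ to a valued cluster $T$ is a bijection on atoms that preserves mechanisms and is induced by a bijection on latent variables. Given a matching, write $a_i$ for the value that $T$ holds in the image of the manifest slot $i$. Define the integer

$$g(T)=\sum_{\text{matchings}}\ \prod_i\sigma_i(a_i)\prod_{\{i,j\}}\bigl(1-\tau_{ij}(a_i)\,\tau_{ij}(a_j)\bigr),$$

and the derivation

$$\xi=\sum_{\text{coordinates }\langle T\rangle}g(T)\,\frac{\partial}{\partial\langle T\rangle}.$$

Suppose that $T$ is a valuation of a reachable cluster $R$. Since $S$ is not an instance of $R$, every matching sends some two slots holding distinct variables of $S$ to slots holding the same variable of $R$. For that pair, $a_i=a_j$ and the corresponding factor vanishes. So $g$ vanishes on known coordinates, and *(i)* gives

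$$\xi N=0.\tag{5}$$

*(iii) Its effect on clusters.* We claim that every pruned valued cluster $T$ satisfies

$$\xi\langle T\rangle=g(T)+r_T,\qquad\text{where $r_T$ has weight less than }|T|-|S|.\tag{6}$$

A polynomial of negative weight is zero. For coordinates, take $r_T=0$. Otherwise, $T$ has a spare output at an atom $e$, and we apply $\xi$ to (3).

The derivation lowers weights by $|S|$, so $\xi\langle T\setminus e\rangle$ has weight at most $|T|-1-|S|$. Moreover, $\sum_ag(T[e\mapsto a])=0$, because the sign $\sigma_i$ of an output slot has mean zero and is independent of the signs $\tau$. The claim follows by induction on the number of spare outputs.

*(iv) Evaluation modulo $p$.* Set $s_e=0$ for $e\in S$. Let $A$ be the $\mathbb F_p$-algebra generated by the remaining $s_e$ and one more element $\varepsilon$, all with square zero. Since $\xi$ is a derivation,

$$\Phi(u)=u(M_s)+\varepsilon\,(\xi u)(M_s)$$

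defines a ring homomorphism from polynomials in the coordinates, with coefficients in $\mathbb Z[1/2]$, to $A$. It extends, by the same formula, to fractions whose denominators equal $1$ in the model $M_0$. These fractions include $N$.

Every $\Phi\langle T\rangle$ has constant term $1$, so Lemma 4.2 gives $\Phi(N)=\Phi(H)$. By (5), the coefficient of $\varepsilon$ in $\Phi(H)$ vanishes. Multiply by $\chi$ and average over the arguments. We obtain

$$\sum_{C}\mathbb E_{\rm manifest}\Bigl[\chi\cdot(\xi\langle C\rangle)(M_s)\cdot\langle H\setminus C\rangle(M_s)\Bigr]=0\quad\text{in }A,\tag{7}$$

where $C$ ranges over the clusters of $H$, and the average is over all its manifest variables.

*(v) The top coefficient.* Extract from (7) the coefficient of $\prod_{e\notin S}s_e$, a monomial of degree $|H|-|S|$. A polynomial of weight $w$ has degree at most $w$ in $s$. By (6), the terms containing $r_C$ have degree less than

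$$(|C|-|S|)+(|H|-|C|)=|H|-|S|,$$

so they contribute nothing.

Each remaining term consists of a cluster $C$, a matching $S\to C$, and a mechanism-preserving bijection $H\setminus S\to H\setminus C$. Together, these form a permutation of the atoms of $H$. The matching already sends each latent star of $S$ to a single variable. By (2), the signs $\sigma$ average to $1$ if every other star also lands on a single variable, with arguments fixed. Otherwise they average to $0$.

The surviving permutations are therefore the automorphisms of $H$, each counted once. An automorphism sends distinct variables to distinct variables, so each factor $1-\tau_{ij}(a_i)\tau_{ij}(a_j)$ averages to $1$, independently of the others.

The coefficient is thus $|\mathrm{Aut}\,H|$. By (7) it is zero modulo $p$, which contradicts (4). ∎

**Corollary 6.2** (Queries without inner blocks). *Let $Q$ be a single block of calls, uniform samples and observations. If $Q$ is identifiable, then an estimand without $\mathsf{recip}$ computes it.*

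*Proof.* The density is a flat network divided by flat networks whose arguments are inputs. Reduction preserves this form. By Theorem 6.1, the density is a flat accessible network times a function of the inputs. Apply Proposition 3.5 to its clusters, and then Lemma 2.7. ∎

**Corollary 6.3** (Contrasts). *Let $Q_1,\dots,Q_r$ be queries with the same inputs and output types, no two of which agree in all models. Let $c_1,\dots,c_r$ be non-zero reals. If the data determine $\sum_ic_i[\![Q_i]\!]$, then every $Q_i$ is identifiable.*

*Proof.* Consider triples $(M,M',a)$, where $M$ and $M'$ have the same manifest sets and data, and $a$ gives values to the inputs and outputs. Up to isomorphism, they form a monoid under cartesian product.

By Lemma 2.6, the functions $\lambda_i=[\![Q_i]\!]_M(a)$ and $\lambda_i'=[\![Q_i]\!]_{M'}(a)$ are characters of this monoid. Taking $M=M'$ shows that characters with different indices are distinct. We have $\sum_ic_i(\lambda_i-\lambda_i')=0$, and distinct characters are linearly independent by the Dedekind–Artin lemma. Hence $\lambda_i=\lambda_i'$ for every $i$. ∎

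## 7 Counterexample—The Metalanguage Is Incomplete

It remains to show that reciprocals are needed. The reason is that a run in which every observation succeeds keeps its probability, whereas the weights in (1) can overwhelm it.

**Theorem 7.1** (Incompleteness). *The query of Section 1.2 is identifiable, but no estimand without $\mathsf{recip}$ computes it.*

*Proof.* Equation (1) proves identifiability. Suppose that an estimand $t$ without $\mathsf{recip}$ computes $q$. Let the four manifest types be $\{\pm1\}$.

*(i) The realizable laws $P$ contain an open set.* Arrange the observed variables on the path $y_1-x_1-x_2-y_2$, whose edges are $u_1,u_0,u_2$. Each of the fifteen non-constant monomials $\omega$ in these variables factors as $\prod_{v\in J_\omega}\omega_v$. Here $J_\omega$ is an interval of the path, and $\omega_v$ is the variable $v$, possibly multiplied by its manifest input. Indeed:

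- If neither $y_1$ nor $y_2$ occurs in $\omega$, use the variables that do occur.
- If only $y_1$ occurs, use $\{y_1,x_1\}$ or $\{y_1\}$, according to whether $x_1$ occurs. The input of $y_1$ supplies $x_2$ if needed. The case of $y_2$ is symmetric.
- If both occur, use the whole path, and adjust by the two inputs.

Let each $u_i$ be a uniform vector of signs $b_{i,\omega}$. Give the node $v$ the density

$$1+\sum_{\omega\,:\,v\in J_\omega}c_{\omega,v}\;\omega_v\prod_ib_{i,\omega},$$

where $i$ ranges over the edges inside $J_\omega$ that touch $v$. Let $c_{\omega,v}$ be a small parameter $a_\omega$ at the first node of $J_\omega$, and $1/16$ at its other nodes. These densities are positive and normalized.

After averaging over the signs, each $\omega$ is selected by all the nodes of $J_\omega$ or by none. The density of $P$ is therefore

$$1+\sum_\omega16^{\,1-|J_\omega|}\,a_\omega\,\omega+O(|a|^2).$$

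The inverse function theorem gives an open set of laws.

*(ii) The identity extends to all positive laws.* By Lemma 2.6, applied with $P$ as the only kernel, $[\![t]\!]$ is a rational function of $P$, defined whenever $P$ is positive. So is the normalization of (1). They agree on an open set, and hence for every positive $P$.

*(iii) A degenerating family.* For $0<\delta\leq1$, let $P_\delta$ be proportional to $\delta$ at the points where $x_2=y_1=-1$ or $x_1=y_2=-1$, and to $1$ elsewhere. Let $\mathbf1$ denote any tuple of ones. Then $P_\delta(\mathbf1)\geq1/16$.

At $-\mathbf1$, the numerator of (1) and both factors of its denominator have order $\delta$, so the weight has order $1/\delta$. At $\mathbf1$, the weight is bounded. Hence $q_\delta(\mathbf1)\to0$ as $\delta\to0$.

*(iv) Programs cannot degenerate in this way.* Every program over $P_\delta$ without $\mathsf{recip}$ returns $\mathbf1$ on input $\mathbf1$ with probability bounded below, uniformly in $\delta$. This holds for $P_\delta$, for $\mathsf{uniform}$ and for $\mathsf{observe}$. In a block, the run in which every line returns $\mathbf1$ has weight at least the product of the bounds for its lines. The total weight is at most $1$, so normalization can only increase this.

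Applied to $t$, this contradicts *(ii)* and *(iii)*. ∎

## 8 Conclusions

Identifiability of normalized programs is decided by rewriting. After discarding and cancelling, only two obstructions remain: a normalizer that depends on a hidden value, and a cluster that no experiment reaches. When neither is present, the query is a formula in the data. Non-associativity alone computes such formulas for queries without inner blocks, and reciprocals compute all of them.

The theorem concerns positive models on finite sets of unrestricted size. With prescribed cardinalities, we claim only that the criterion is sufficient. Deterministic mechanisms, selection bias, and experiments that omit observable variables lie outside its scope. Finally, our counterexample passes hidden values out of inner blocks. We do not know whether reciprocals are needed when only manifest values cross a parenthesis.
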